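\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\Fl}{\mathcal Fl^{((k),(m-k))}}
\newcommand{\Sk}{\mathrm{Sk}_{2(m-k)}^m}

\title[One-row exotic Springer fibers via matrix products]{Exotic Springer fibers for one-row bipartitions via products of $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

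\begin{document}

\begin{abstract}
We give a short proof of the theorems of Saunders and Wilbert which determine the irreducible components, the homeomorphism type, the homotopy type and the cohomology ring of the exotic Springer fiber of a one-row bipartition. In suitable coordinates this fiber is the locus where the first column of a product of $2\times2$ matrix polynomials vanishes to a given order. We compute that order by cancelling adjacent factors and deduce all of the theorems from this computation. The homotopy equivalence with a skeleton of a product of two-spheres is given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Exotic Springer fibers are the fibers of Kato's resolution of the exotic nilpotent cone,~\cite{Kat09}. They are projective varieties indexed by bipartitions,~\cite{AH08}, and their irreducible components are indexed by standard bitableaux,~\cite{NRS18}. In~\cite{SaW22}, Saunders and Wilbert described the fiber $\Fl$ of a one-row bipartition, $0\leq k\leq m$. The purpose of this article is to give a simpler proof of their main results, which we now recall.

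The results are phrased in terms of one-boundary cup diagrams on $m$ vertices, which consist of cups, half-cups and rays (see Subsection~\ref{sec:cups}). We write $|\ba|$ for the number of cups and half-cups in such a diagram $\ba$. The first theorem is analogous to results of Fung,~\cite{Fun03}, and Stroppel--Webster,~\cite{StW12}, in type A. Its full form, with equations for the components, is Theorem~\ref{thm:components}.

\begin{introthm}\label{A}
The irreducible components $K_\ba$ of $\Fl$ are indexed by the cup diagrams with $|\ba|=m-k$. Each of them is an $(m-k)$-fold iterated fiber bundle over $\PP^1$, and hence smooth.
\end{introthm}

Let $p$ be the north pole of the unit sphere $\Sp\subseteq\mathbb R^3$. Let $S_\ba\subseteq(\Sp)^m$ be cut out by the equations $x_j=-x_i$ for each cup joining $i$ and $j$, and $x_i=p$ for each ray at $i$. Spaces of this kind go back to Khovanov,~\cite{Kho04}, and were identified with two-row Springer fibers in \cite{Weh09}, \cite{RT11}, \cite{Rus11}. The exotic version follows from Theorems~\ref{thm:model} and~\ref{thm:components}.

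\begin{introthm}\label{B}
The union of the $S_\ba$ with $|\ba|=m-k$ is homeomorphic to $\Fl$ by a map which sends each $S_\ba$ onto $K_\ba$.
\end{introthm}

Let $\Sk\subseteq(\Sp)^m$ be the set of points with at least $k$ coordinates equal to $p$. This is the $2(m-k)$-skeleton of the product CW-structure. The third result is proved as Theorem~\ref{thm:homotopy}.

\begin{introthm}\label{C}
The spaces $\Fl$ and $\Sk$ are homotopy equivalent. For $R=\mathbb Z$ or $\C$ there is an isomorphism of graded rings
\[
H^*(\Fl,R)\cong R[X_1,\ldots,X_m]\Big/\Big\langle X_1^2,\ldots,X_m^2,\ \prod_{i\in I}X_i\ \text{ for }|I|=m-k+1\Big\rangle,\qquad\deg X_i=2.
\]
\end{introthm}

The remaining theorem in the introduction of~\cite{SaW22} concerns intersections of components. As in that paper, it is a direct consequence of Theorem~\ref{B} (see Corollary~\ref{cor:intersections}).

Our proof runs as follows. View $x\in\Sp$ as a line in $\C^2$, and let $B(x)$ be the matrix which multiplies this line by a variable $z$ and fixes its orthogonal complement. We show that
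\begin{equation}\label{eq:idea}
\Fl\cong\big\{(x_1,\ldots,x_m)\in(\Sp)^m\ \big|\ z^k\text{ divides the first column of }B(x_m)\cdots B(x_1)\big\}.
\end{equation}
A factor of $z$ arises whenever two antipodal points meet, since $B(-x)B(x)=z$, and whenever $B(p)$ meets the first basis vector. These two events are the cups and the rays. No further factor arises, because orthogonal projection between two non-orthogonal lines is injective. This yields the topological model and the components. It also shows that $\Fl$ is the union of the cells of dimension at most $2(m-k)$ in a second cell decomposition of $(\Sp)^m$, which explains Theorem~\ref{C}.

For comparison, the proof in~\cite{SaW22} takes the number and the dimension of the components from~\cite{NRS18}. It then uses an inductive construction of Jordan bases, several inductions on the number of cups, a torus action to find the Betti numbers, and a calculus of dotted diagrams to compute the map to $H_*((\Sp)^m)$. None of these is needed here. A later route to the components and the cohomology ring passes through the $\Delta$-Springer varieties of Griffin--Levinson--Woo,~\cite{GLW24}, which include $\Fl$ by work of Lacabanne--Vaz--Wilbert,~\cite{LVW25}. That route rests on the general classification of components and presentation of cohomology in~\cite{GLW24}. We use no results on Springer fibers of any kind. Beyond linear algebra, we only need basic facts on varieties and cell attachments, and Whitehead's theorem.

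Several of our tools are well known. The matrices $B(x)$ are Blaschke--Potapov factors,~\cite{Pot55}, and the use of their products to parametrize lattices belongs to the theory of loop groups, see \cite{PS86}, \cite{Mit86}. The resulting coordinates agree with those of Cautis--Kamnitzer,~\cite{CK08}, which are also used in~\cite{SaW22} (see Remark~\ref{rem:CK}). Our cells are the attracting cells of~\cite[\S5]{SaW22}, described differently (see Remark~\ref{rem:cells}). Compatible pavings of a fiber and of a smooth ambient variety are used to study cohomology in~\cite{GLW24}, and Whitehead's theorem is also the last step in~\cite{SaW22}. What we add is the description~\eqref{eq:idea}, the computation of the order of vanishing, and the derivation of all three theorems from it.

\section{Exotic Springer fibers and cup diagrams}

In this section we fix notation and attach two subsets of $(\Sp)^m$ to each cup diagram. Throughout, $m\geq1$ and $0\leq k\leq m$. Varieties are reduced, and they carry the analytic topology unless stated otherwise.

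\subsection{Flags and lattices}

Let $e,f$ be the standard orthonormal basis of $\C^2$. Put
\[
L_0=\C[z]^2\subseteq\C[z,z^{-1}]^2\qquad\text{and}\qquad V=z^{-m}L_0/L_0.
\]
The classes $e_i,f_i$ of $z^{-i}e,z^{-i}f$, $1\leq i\leq m$, form a basis of $V$, and we set $e_0=0$. Let $\omega(u,v)$ be the coefficient of $z^{-m-1}$ in $\det(u,v)$. This is a well-defined symplectic form on $V$, with $\omega(e_i,f_j)=\delta_{i+j,m+1}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$. Multiplication by $z$ is self-adjoint and has two nilpotent Jordan blocks of size $m$. The pair $(e_k,z)$ is the standard representative of the exotic orbit labeled by $((k),(m-k))$, as in \cite{AH08}, \cite{SaW22}.

\begin{defi}
Let $Y_m$ be the projective variety of flags $0=F_0\subset F_1\subset\dots\subset F_m\subset V$ with $\dim F_i=i$ and $zF_i\subseteq F_{i-1}$. The \emph{exotic Springer fiber} $\Fl\subseteq Y_m$ consists of the flags for which $F_m$ is isotropic and contains $e_k$.
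\end{defi}

We write $L_i\subseteq z^{-m}L_0$ for the preimage of $F_i$. In this way $Y_m$ becomes the set of all chains of subspaces $L_0\subset L_1\subset\dots\subset L_m$ of $\C[z,z^{-1}]^2$ with $\dim L_i/L_{i-1}=1$ and $zL_i\subseteq L_{i-1}$, since these conditions force $L_i\subseteq z^{-i}L_0$.

\subsection{One-boundary cup diagrams}\label{sec:cups}

Place vertices $1,\ldots,m$ from left to right on the top edge of a rectangle. A \emph{(one-boundary) cup diagram} is a family of disjoint arcs in the rectangle, taken up to isotopy, such that each vertex is an end of one arc. Each arc is a \emph{cup} joining two vertices, a \emph{ray} from a vertex to the bottom edge, or a \emph{half-cup} from a vertex to the right edge. Call a vertex \emph{opening} if it is the left end of a cup or the end of a half-cup, and \emph{closing} otherwise. Thus $|\ba|$ is the number of opening vertices of $\ba$.

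Every assignment of these two types to the vertices comes from exactly one diagram, by the usual matching of brackets. Read the vertices from left to right, starting with an empty stack. An opening vertex is put on top of the stack. A closing vertex is joined by a cup to the top of the stack, which is then removed; if the stack is empty, it receives a ray. The vertices left on the stack at the end receive half-cups.

Let $i^*$ be the top of the stack just before $i$ is read, with $i^*=0$ if the stack is empty. Then $i^*$ is either $0$ or an opening vertex smaller than $i$, and it depends only on the types of $1,\ldots,i-1$.

\begin{defi}
With the convention $x_0=-p$, we set
\begin{align*}
S_\ba&=\{x\in(\Sp)^m\mid x_i=-x_{i^*}\text{ for all closing }i\},\\
C_\ba&=\{x\in S_\ba\mid x_i\neq-x_{i^*}\text{ for all opening }i\}.
\end{align*}
\end{defi}

This is the set $S_\ba$ of the introduction. Its coordinates at the opening vertices can be chosen freely and determine the others.

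\begin{lem}\label{lem:partition}
The sets $C_\ba$ partition $(\Sp)^m$. If $|\ba|<m$, then $S_\ba\subseteq S_\bb$ for some $\bb$ with $|\bb|=|\ba|+1$.
\end{lem}

\begin{proof}
The condition $x\in C_\ba$ says that $i$ is closing if and only if $x_i=-x_{i^*}$. For a given $x$, this rule determines the types of $1,2,\ldots,m$ one after another. For the second claim, change the last closing vertex of $\ba$ into an opening one. This deletes one equation and leaves the others unchanged.
\end{proof}

\begin{ex}\label{ex:diagram}
Let $m=4$ and let $2,3$ be the opening vertices. Then $\ba$ has a ray at $1$, a half-cup at $2$ and a cup joining $3$ and $4$, and $(1^*,2^*,3^*,4^*)=(0,0,2,3)$. We have $S_\ba=\{(p,u,v,-v)\mid u,v\in\Sp\}$, and $C_\ba$ is the subset where $u\neq p$ and $v\neq-u$.
\end{ex}

\section{Structure of the irreducible components}

In this section we establish~\eqref{eq:idea}, compute the order of vanishing, and deduce Theorems~\ref{A} and~\ref{B}.

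\subsection{Coordinates on the ambient variety}

Identify $\Sp$ with the set $\PP^1$ of lines in $\C^2$ by stereographic projection. Then $p=\C e$, and the antipode $-x$ is the line orthogonal to $x$. Let $\pi_x$ be the orthogonal projection onto $x$, and put $B(x)=z\pi_x+\pi_{-x}$. We have
\begin{equation}\label{eq:B}
\det B(x)=z,\qquad B(-x)B(x)=z,\qquad B(p)=\operatorname{diag}(z,1),\qquad B(x)^{-1}L_0=L_0+z^{-1}x.
\end{equation}
For $x=(x_1,\ldots,x_m)\in(\Sp)^m$ we write $g_i=B(x_i)\cdots B(x_1)$ and $g_0=1$.

\begin{lem}\label{lem:coordinates}
The formula $L_i=g_i^{-1}L_0$ defines a homeomorphism $\Phi\colon(\Sp)^m\to Y_m$, under which $(x_1,\ldots,x_i)$ and $(F_1,\ldots,F_i)$ determine each other for every $i$. Moreover, $\Phi(x)\in\Fl$ if and only if $z^k$ divides $g_me$.
\end{lem}

\begin{proof}
Suppose that $L_{i-1}=g_{i-1}^{-1}L_0$. A subspace $L_i$ continues the chain if and only if $g_{i-1}L_i=L_0+z^{-1}x_i$ for some line $x_i$, which is then unique. By~\eqref{eq:B}, this equation is equivalent to $L_i=g_i^{-1}L_0$. Hence $\Phi$ is a bijection which respects initial segments. It is continuous because $F_i$ is the kernel of $g_i$ acting on $V$, an operator of constant rank which depends continuously on $x$. As $(\Sp)^m$ is compact, $\Phi$ is a homeomorphism.

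For $u,v\in L_m$ we have $\det(u,v)=z^{-m}\det(g_mu,g_mv)\in z^{-m}\C[z]$, so $F_m$ is always isotropic. Finally, $e_k\in F_m$ means that $z^{-k}g_me\in L_0$.
\end{proof}

\begin{rem}\label{rem:CK}
The matrices $B(x)$ preserve the Hermitian form for which the vectors $z^ne,z^nf$, $n\in\mathbb Z$, are orthonormal. The orthogonal complement of $L_{i-1}$ in $L_i$ is therefore $g_{i-1}^{-1}(z^{-1}x_i)$, and evaluating it at $z=1$ gives $x_i$. This is the recipe for the diffeomorphism $Y_m\to(\PP^1)^m$ of~\cite[Theorem 2.1]{CK08}. So $\Phi$ is the same map as the one used in~\cite{SaW22}, although we do not need this fact.
\end{rem}

\subsection{The order of vanishing}

Let $x\in S_\ba$ and $0\leq i\leq m$. Suppose that, after the vertices $1,\ldots,i$ have been read, $c$ cups and $r$ rays have been drawn and the stack is $h_1<\dots<h_s$. Then
\begin{equation}\label{eq:key}
g_i=z^c\,B(x_{h_s})\cdots B(x_{h_1})\,B(p)^r.
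\end{equation}
This follows by induction on $i$. An opening vertex adds a factor on the left. The right end of a cup contributes $B(-x_{h_s})$, which combines with $B(x_{h_s})$ to give $z$. A ray occurs only when $s=0$, and it contributes $B(p)$.

\begin{prop}\label{prop:order}
If $x\in S_\ba$, then $z^{m-|\ba|}$ divides $g_me$. If $x\in C_\ba$, then no higher power of $z$ does.
\end{prop}

\begin{proof}
Take $i=m$ in~\eqref{eq:key}. Since $c+r$ is the number of closing vertices, we get
\[
g_me=z^{m-|\ba|}\,v,\qquad v=B(x_{h_s})\cdots B(x_{h_1})\,e\in L_0.
\]
Put $h_0=0$, so that $e$ spans the line $-x_{h_0}$. The value of $v$ at $z=0$ is obtained by projecting $e$ orthogonally onto the lines $-x_{h_1},\ldots,-x_{h_s}$ in turn. Since $h_t^*=h_{t-1}$, a point $x\in C_\ba$ satisfies $x_{h_t}\neq-x_{h_{t-1}}$ for $1\leq t\leq s$. So no two consecutive lines among $-x_{h_0},\ldots,-x_{h_s}$ are orthogonal, and $v(0)\neq0$.
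\end{proof}

\begin{thm}\label{thm:model}
The set $\mathcal S=\Phi^{-1}(\Fl)$ satisfies
\[
\mathcal S=\bigsqcup_{|\ba|\leq m-k}C_\ba=\bigcup_{|\ba|=m-k}S_\ba.
\]
\end{thm}

\begin{proof}
The $C_\ba$ partition $(\Sp)^m$. Hence Lemma~\ref{lem:coordinates} and Proposition~\ref{prop:order} show that $\mathcal S$ equals the first union and contains the second. The first union is contained in the second by Lemma~\ref{lem:partition}.
\end{proof}

\subsection{Equations for the components}

Following~\cite{SaW22}, let $K_\ba\subseteq Y_m$ be the set of flags such that
\begin{enumerate}[(i)]
\item $L_j=z^{-(j-i+1)/2}L_{i-1}$, or equivalently $F_j=z^{-(j-i+1)/2}F_{i-1}$, whenever a cup joins $i<j$;
\item $F_j=F_{j-1}+\C e_{(j+r)/2}$ whenever $j$ carries the $r$th ray from the left.
\end{enumerate}
There is one relation for each closing vertex $j$, and it determines $F_j$ from $F_1,\ldots,F_{j-1}$. By a \emph{$d$-fold iterated fiber bundle over $\PP^1$} we mean a point if $d=0$, and otherwise a Zariski locally trivial bundle over $\PP^1$ whose fiber is a $(d-1)$-fold iterated fiber bundle over $\PP^1$.

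\begin{thm}\label{thm:components}
Let $\ba$ be a cup diagram.
\begin{enumerate}[(a)]
\item We have $K_\ba=\Phi(S_\ba)$, and this is a closed subvariety of $Y_m$.
\item The variety $K_\ba$ is an $|\ba|$-fold iterated fiber bundle over $\PP^1$. In particular, it is smooth and irreducible of dimension $|\ba|$.
\item The $K_\ba$ with $|\ba|=m-k$ are pairwise distinct, and they are the irreducible components of $\Fl$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $x\in S_\ba$. If a cup joins $i<j$, then reading $i,\ldots,j$ draws $(j-i+1)/2$ cups and no rays, and restores the stack. So~\eqref{eq:key} gives $g_j=z^{(j-i+1)/2}g_{i-1}$, which implies~(i). If $j$ carries the $r$th ray, then $j=2c+r$, and~\eqref{eq:key} gives $g_{j-1}=\operatorname{diag}(z^{c+r-1},z^c)$ and $g_j=\operatorname{diag}(z^{c+r},z^c)$. This implies~(ii). Thus $\Phi(S_\ba)\subseteq K_\ba$.

Conversely, let $\Phi(y)\in K_\ba$, and let $x\in S_\ba$ agree with $y$ at the opening vertices. If $x\neq y$, they first differ at a closing vertex, and so do the flags $\Phi(x)$ and $\Phi(y)$. This is impossible, as both flags lie in $K_\ba$. Finally, $K_\ba$ is Zariski locally closed by its definition, and it is compact, so it is Zariski closed.

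(b) Fix $x\in S_\ba$. Let $K(i)\subseteq K_\ba$ consist of the flags which agree with $\Phi(x)$ in all positions smaller than $i$. Then $K(1)=K_\ba$, the variety $K(m+1)$ is a point, and $K(i)=K(i+1)$ for closing $i$. Now let $i$ be opening and let $g=B(x_{i-1})\cdots B(x_1)$. The morphism
\[
q\colon K(i)\longrightarrow\PP(z^{-1}L_0/L_0)=\PP^1,\qquad (L_1,\ldots,L_m)\longmapsto gL_i/L_0,
\]
has fiber $K(i+1)$ over $x_i$. It suffices to show that $q$ is Zariski locally trivial.

Let $j$ be the right end of the cup starting at $i$, or $j=m$ if $i$ carries a half-cup. Let $A\in\mathrm{GL}_2(\C)$ act on a chain in $K(i)$ by applying $g^{-1}Ag$ to $L_i,\ldots,L_j$ and keeping the other terms. The operator $g^{-1}Ag$ commutes with $z$ and stabilizes $L_{i-1}=g^{-1}L_0$. In the case of a cup it also stabilizes $L_j$, by~(i). So the result is again a chain. Because arcs do not cross, each defining relation of $K_\ba$ is either of type~(i) with both indices in $[i-1,j]$, or involves only unchanged terms. Hence we obtain an algebraic action on $K(i)$, and $q$ is equivariant. The orbit map $\mathrm{GL}_2(\C)\to\PP^1$, $A\mapsto Ax_i$, has a section $\sigma$ over each of the two standard affine charts $U$. Then $(u,F)\mapsto\sigma(u)F$ is an isomorphism $U\times K(i+1)\to q^{-1}(U)$ over $U$.

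(c) By (a), (b) and Theorem~\ref{thm:model}, these $K_\ba$ are irreducible closed subvarieties of the same dimension whose union is $\Fl$. They are distinct, because the closing vertices of $\ba$ are exactly those $i$ for which $x_i$ is a function of $x_1,\ldots,x_{i-1}$ on $S_\ba$.
\end{proof}

This proves Theorems~\ref{A} and~\ref{B}. For completeness we add the consequence for intersections, essentially with the argument of~\cite{SaW22}. An \emph{orientation} of a pair $(\ba,\bb)$ labels each vertex by $\land$ or $\lor$, so that in both diagrams the ends of each cup have different labels and each ray is labeled $\land$. These are the oriented circle diagrams of~\cite{SaW22}.

\begin{cor}\label{cor:intersections}
The intersection $K_\ba\cap K_\bb$ is empty or homeomorphic to a product of two-spheres, and $\dim H^*(K_\ba\cap K_\bb,\C)$ is the number of orientations of $(\ba,\bb)$. Hence the direct sum of these cohomology spaces over all pairs of components has a basis indexed by oriented circle diagrams.
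\end{cor}

\begin{proof}
Replacing $\land,\lor$ by $p,-p$ identifies the orientations with the points of $S_\ba\cap S_\bb\cap\{\pm p\}^m$. Consider the graph on $1,\ldots,m$ whose edges are the cups of $\ba$ and $\bb$. Cups join vertices of opposite parity, so their equations say that $(-1)^ix_i$ is constant on each connected component. Each ray prescribes a value in $\{\pm p\}$ for one of these constants. If two prescriptions conflict, the intersection is empty and there is no orientation. Otherwise $S_\ba\cap S_\bb\cong(\Sp)^n$, where $n$ counts the components without rays, and there are $2^n$ orientations.
\end{proof}

\section{The homotopy type and the cohomology ring}

In this section we show that the sets $C_\ba$ are cells which can be attached one at a time. We then compare $\mathcal S$ with the skeleton $\Sk$.

\subsection{Attaching the cells}

Order the cup diagrams totally by declaring $\bb\prec\ba$ if $|\bb|<|\ba|$, or if $|\bb|=|\ba|$ and the first vertex at which the types differ is closing in $\bb$. Put $Z_\ba=\bigcup_{\bb\prec\ba}C_\bb$.

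\begin{lem}\label{lem:cells}
The space $Z_\ba\cup C_\ba$ is obtained from $Z_\ba$ by attaching one cell of dimension $2|\ba|$.
\end{lem}

\begin{proof}
Suppose that $x\in S_\ba\cap C_\bb$ with $\bb\neq\ba$. Then $|\bb|\leq|\ba|$ by Proposition~\ref{prop:order}. At the first vertex $i$ where the types differ, both diagrams have the same $i^*$. If $i$ were closing in $\ba$ and opening in $\bb$, we would have both $x_i=-x_{i^*}$ and $x_i\neq-x_{i^*}$. Hence $\bb\prec\ba$. This shows that $S_\ba\setminus C_\ba\subseteq Z_\ba$ for every $\ba$. In particular, $Z_\ba=\bigcup_{\bb\prec\ba}S_\bb$ is compact.

Let $D\subseteq\mathbb R^3$ be the closed disk of radius $\pi$ about the origin in the equatorial plane. For $t\in D$ let $\rho(t)$ be the rotation about $t$ through the angle $|t|$. The map $t\mapsto\rho(t)x_0$ sends the interior of $D$ bijectively onto $\Sp\setminus\{-x_0\}$, and the boundary to $-x_0$. Given $t_i\in D$ for each opening vertex $i$, put $A_0=1$ and define recursively
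\[
A_i=A_{i^*}\rho(t_i),\quad x_i=A_ix_0\quad\text{for opening }i,\qquad\qquad x_i=-x_{i^*}\quad\text{for closing }i.
\]
This is a continuous map $\chi\colon D^{|\ba|}\to S_\ba$. With the earlier parameters fixed, $t_i\mapsto x_i$ sends the interior of $D$ bijectively onto $\Sp\setminus\{-x_{i^*}\}$, and the boundary to $-x_{i^*}$. Thus $\chi$ maps the interior of the ball $D^{|\ba|}$ bijectively onto $C_\ba$, and its boundary into $S_\ba\setminus C_\ba\subseteq Z_\ba$. The induced map $Z_\ba\cup_\chi D^{|\ba|}\to Z_\ba\cup C_\ba$ is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
\end{proof}

\begin{rem}\label{rem:cells}
The dimension of $F_i\cap\operatorname{span}(e_1,\ldots,e_m)$ is the order of vanishing of $g_ie$. On $C_\ba$ this is the number of closing vertices up to $i$, by Proposition~\ref{prop:order} applied to the first $i$ coordinates. These dimensions also characterize the attracting cells of~\cite[\S5]{SaW22}, which are therefore the sets $\Phi(C_\ba)$. For the analogous cells in type A see \cite{StW12}, \cite{GNST25}. The cells do not form a CW-structure in general: in Example~\ref{ex:diagram}, the points with $u\neq p$ and $v=-u$ lie in another cell of the same dimension.
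\end{rem}

\subsection{An explicit homotopy equivalence}

We use two standard facts. A space built by finitely many cell attachments is homotopy equivalent to a CW-complex with the same number of cells in each dimension, \cite[proof of Theorem 3.5]{Mil63}. A map between simply connected CW-complexes which induces isomorphisms on all integral homology groups is a homotopy equivalence (Whitehead's theorem, \cite[Corollary 4.33]{Hat02}).

Let $\kappa\colon\Sp\to\Sp$ move each point along its meridian, changing its spherical distance $\theta$ from $p$ to $\max(0,2\theta-\pi)$. This map is homotopic to the identity and collapses the closed northern hemisphere to $p$.

\begin{thm}\label{thm:homotopy}
The map $\kappa_m(x_1,\ldots,x_m)=(\kappa(x_1),\ldots,\kappa(x_m))$ restricts to a homotopy equivalence $\mathcal S\to\Sk$. The ring $H^*(\Fl,R)$ has the presentation given in Theorem~\ref{C}.
\end{thm}

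\begin{proof}
Put $d=m-k$. A diagram with $|\ba|=d$ has $k$ cups and rays in total. For $x\in S_\ba$, each of these arcs has an end $i$ with $x_i$ in the closed northern hemisphere. Hence $\kappa_m(\mathcal S)\subseteq\Sk$.

Let $T$ be either $\mathcal S$ or $\Sk$. Then $T$ is built from a point by attaching cells of dimensions $2,4,\ldots,2d$, and $(\Sp)^m$ is built from $T$ by attaching cells of dimension at least $2d+2$. This is clear for the skeleton, and for $\mathcal S$ it follows from Theorem~\ref{thm:model} and Lemma~\ref{lem:cells}. So $T$ is simply connected, and its homology and cohomology vanish above degree $2d$. In degrees at most $2d$, the inclusion $T\subseteq(\Sp)^m$ induces isomorphisms on both. Since $\kappa_m$ is homotopic to the identity of $(\Sp)^m$, its restriction $\mathcal S\to\Sk$ induces isomorphisms on integral homology in all degrees. By Whitehead's theorem it is a homotopy equivalence.

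We have also shown that $H^*(\Fl,R)\cong H^*(\mathcal S,R)$ is the quotient of
\[
H^*((\Sp)^m,R)=R[X_1,\ldots,X_m]/\langle X_1^2,\ldots,X_m^2\rangle
\]
by its part of degree greater than $2d$. This ideal is generated by the products of $d+1$ distinct variables.
\end{proof}

\begin{thebibliography}{GNST25}

\bibitem[AH08]{AH08} P.~N. Achar and A.~Henderson, \emph{Orbit closures in the enhanced nilpotent cone}, Adv. Math. \textbf{219} (2008), 27--62.

\bibitem[CK08]{CK08} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of coherent sheaves I, the $\mathfrak{sl}(2)$-case}, Duke Math. J. \textbf{142} (2008), 511--588.

\bibitem[Fun03]{Fun03} F.~Y.~C. Fung, \emph{On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory}, Adv. Math. \textbf{178} (2003), 244--276.

\bibitem[GLW24]{GLW24} S.~T. Griffin, J.~Levinson and A.~Woo, \emph{Springer fibers and the Delta Conjecture at $t=0$}, Adv. Math. \textbf{439} (2024); arXiv:2109.00639.

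\bibitem[GNST25]{GNST25} T.~Goldwasser, M.~Nadeem, G.~Sun and J.~Tymoczko, \emph{Cell closures for two-row Springer fibers via noncrossing matchings}, arXiv:2503.03941.

\bibitem[Hat02]{Hat02} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Kat09]{Kat09} S.~Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. \textbf{148} (2009), 305--371.

\bibitem[Kho04]{Kho04} M.~Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. \textbf{6} (2004), 561--577.

\bibitem[LVW25]{LVW25} A.~Lacabanne, P.~Vaz and A.~Wilbert, \emph{Two-row Delta Springer varieties}, Algebr. Comb. \textbf{8} (2025), 925--953.

\bibitem[Mil63]{Mil63} J.~Milnor, \emph{Morse theory}, Annals of Mathematics Studies 51, Princeton University Press, 1963.

\bibitem[Mit86]{Mit86} S.~A. Mitchell, \emph{A filtration of the loops on $SU(n)$ by Schubert varieties}, Math. Z. \textbf{193} (1986), 347--362.

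\bibitem[NRS18]{NRS18} V.~Nandakumar, D.~Rosso and N.~Saunders, \emph{Irreducible components of exotic Springer fibres}, J. Lond. Math. Soc. (2) \textbf{98} (2018), 609--637.

\bibitem[Pot55]{Pot55} V.~P. Potapov, \emph{The multiplicative structure of $J$-contractive matrix functions}, Trudy Moskov. Mat. Obshch. \textbf{4} (1955), 125--236.

\bibitem[PS86]{PS86} A.~Pressley and G.~Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[RT11]{RT11} H.~M. Russell and J.~S. Tymoczko, \emph{Springer representations on the Khovanov Springer varieties}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 59--81.

\bibitem[Rus11]{Rus11} H.~M. Russell, \emph{A topological construction for all two-row Springer varieties}, Pacific J. Math. \textbf{253} (2011), 221--255.

\bibitem[SaW22]{SaW22} N.~Saunders and A.~Wilbert, \emph{Exotic Springer fibers for orbits corresponding to one-row bipartitions}, Transform. Groups \textbf{27} (2022), 1111--1147; arXiv:1810.03731.

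\bibitem[StW12]{StW12} C.~Stroppel and B.~Webster, \emph{2-block Springer fibers: convolution algebras and coherent sheaves}, Comment. Math. Helv. \textbf{87} (2012), 477--520.

\bibitem[Weh09]{Weh09} S.~M. Wehrli, \emph{A remark on the topology of $(n,n)$ Springer varieties}, arXiv:0908.2185.

\end{thebibliography}

\end{document}
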